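\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{ex}{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Zero-Error Feedback Capacity of General Finite-State Channels and the Exact Condition for Bounded Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero-error feedback capacity $C_{0f}$ is determined for time-invariant discrete channels with memory whose state is revealed to neither terminal. It is either zero or an exponential rate defined by a sequence of linear programs. This rate equals the least ordinary feedback capacity of a probability law supported by the channel. For a channel with a finite state set $\cS$, the Perron value of an optimized $n$-letter matrix gives the rate to within $|\cS|/n$ bits, and $C_{0f}$ is computable. The best codes of length $n$ fall short of $nC_{0f}$ by $O(\log n)$ bits. These results extend the additive-noise formula of Saberi, Farokhi and Nair to all finite-state channels.

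An algebraic closed form is shown to be impossible in general: a four-state channel has transcendental $2^{C_{0f}}$, and it is undecidable whether $C_{0f}>2$. Furthermore, a disturbed linear system can be kept bounded over a time-invariant channel if and only if $C_{0f}$ strictly exceeds its topological entropy. Consequently, bounded stabilizability over finite-state channels is undecidable, even for a fixed scalar plant.
\end{abstract}

\section{Introduction}

Shannon proved that the zero-error feedback capacity $C_{0f}$ of a discrete memoryless channel (DMC) is either zero or the logarithm of a fractional packing number \cite{shannon}. For channels with states, the known answers require side information or special structure. Zhao and Permuter gave a dynamic program for finite-state channels (FSCs) whose state is known at both ends \cite{zhao}. Bracher and Lapidoth treated independent states known to the encoder \cite{bracher}. The trapdoor channel \cite{kaspi,trapdoor} and finite-state erasure channels \cite{sfn0} have also been solved.

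The closest work to ours is that of Saberi, Farokhi and Nair \cite{sfn}. They consider $q$-ary additive noise generated by a strongly connected finite-state machine that the input does not affect. They prove that $C_{0f}$ is either zero or
\begin{equation}
\log q-h_{ch},\label{old}
\end{equation}
where the topological entropy $h_{ch}$ of the noise is the logarithm of a Perron value \cite[Thm.~4]{sfn}. They list the general problem without state information as open. They also note that \eqref{old} is an infimum of ordinary feedback capacities, and consider such a variational principle unlikely outside their class \cite[Rem.~8]{sfn}. For DMCs, the principle was conjectured by Shannon and proved by Ahlswede \cite{ahlswede}.

One reason to study $C_{0f}$ comes from control. For a disturbed linear plant with topological entropy $h_{lin}$ to be kept bounded over a channel, $C_{0f}\ge h_{lin}$ is necessary and $C_{0f}>h_{lin}$ is sufficient. This was proved for DMCs by Matveev and Savkin \cite{matveev}, and for channels with memory in \cite[Thm.~2]{sfn}. These statements do not cover equality, which is known to be insufficient for noiseless channels \cite{nfze}.

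For the ordinary capacities of FSCs, computation is a real obstacle. Noncomputability results are given in \cite{elkouss} without feedback and in \cite{grig} with feedback, and undecidability of a threshold problem is reported in \cite{majumdar}. Algorithmic questions about stabilization over DMCs are studied in \cite{boche}. In these works the transition probabilities are part of the data. Here an FSC is only a finite list of possible transitions.

\subsection{Our contribution}

We first consider time-invariant channels with an arbitrary state set. The state may depend on the inputs and may be hidden from both terminals. No additivity or connectivity is assumed. We define a rate $C_*$ by linear programs and prove that
\[
C_{0f}\in\{0,C_*\},\qquad C_*=\min_W C_f(W),
\]
where $W$ ranges over the causal probability laws supported by the channel (Theorems~\ref{t:cap} and~\ref{t:var}). We then show that bounded stabilization is possible exactly when $C_{0f}>h_{lin}$ (Theorem~\ref{t:stab}).

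The definition of $C_*$ is a limit, and its terms are only lower bounds. Our main result for FSCs supplies upper bounds with an explicit error:
\[
-\tfrac1n\log\lambda_n\le C_*\le-\tfrac1n\log\lambda_n+\tfrac{|\cS|}{n},
\]
where $\lambda_n$ is the least Perron value in a family of $n$-letter matrices (Theorem~\ref{t:perron}). The lower bound is exact at $n=1$ for DMCs and for the channels in \eqref{old}. We also find the worst-case second-order term in the size of optimal codes (Theorem~\ref{t:len}). Approximating $C_{0f}$ to a fixed accuracy takes at most exponential time and is EXPTIME-hard (Theorem~\ref{t:alg}).

One would most like an exact finite formula resembling \eqref{old}. Two results stand in its way. The number $2^{C_{0f}}$ can be transcendental (Theorem~\ref{t:trans}), and the inequality $C_{0f}>2$ is undecidable (Theorem~\ref{t:und}).

\subsection{Paper organization}

Section~\ref{s:gen} treats general time-invariant channels, and Section~\ref{s:stab} treats stabilization. Section~\ref{s:fsc} contains the finite-state results and examples. Section~\ref{s:con} concludes. The longer proofs are in the appendices.

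\subsection{Notation}

Logarithms are binary. A word $(y_1,\dots,y_n)$ is written $y_{1:n}$ or $\by$, and $\varnothing$ is the empty word. The length of a word $u$ is $|u|$. The all-one column vector is $\one$, and $1\{\cdot\}$ is an indicator. The Perron value (spectral radius) of a nonnegative matrix $G$ is $\lambda(G)$. Modular addition and subtraction are $\oplus$ and $\ominus$. The Euclidean norm and its operator norm are $\|\cdot\|$.

\section{Time-Invariant Channels and Zero-error Feedback Capacity}\label{s:gen}

\subsection{Definitions and formulations}

\begin{defi}[Time-invariant channel]\label{d:ch}
A channel consists of finite alphabets $\cX,\cY$, a nonempty state set $\cS$, and a set of transitions $\mathcal T\subseteq\cS\times\cX\times\cY\times\cS$. In state $s$ with input $x$, it may produce any output $y$ and next state $s'$ with $(s,x,y,s')\in\mathcal T$. At least one transition exists for each $(s,x)$. The initial state is arbitrary and unknown.

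The channel is an \emph{FSC} if $\cS$ is finite. It is \emph{unifilar} if $(s,x,y)$ determines $s'$.
\end{defi}

For $I\subseteq\cS$, put
\[
\delta(I,x,y)=\{s':(s,x,y,s')\in\mathcal T\text{ for some }s\in I\},
\]
and extend $\delta$ to pairs of words by iteration. A pair $(\bx,\by)$ is \emph{admissible} if $\delta(\cS,\bx,\by)\ne\emptyset$. Two facts follow from the definition.
\begin{itemize}
\item[F1:] Every segment of an admissible pair is admissible.
\item[F2:] An admissible pair has an admissible extension for every next input.
\end{itemize}

A \emph{strategy} of length $n\le\infty$ is a map $f$ from output words of length less than $n$ to $\cX$. Along $\by=y_{1:t}$ it produces the inputs
\[
f[\by]=\big(f(\varnothing),f(y_1),\dots,f(y_{1:t-1})\big).
\]
We abbreviate $\delta(I,f[\by],\by)$ to $\delta(I,f,\by)$. We call $f$ \emph{compatible} with $\by$, written $f\sim\by$, if $(f[\by],\by)$ is admissible.

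\begin{defi}[Zero-error feedback capacity]
A zero-error feedback code of length $n$ assigns a strategy to each message so that no $\by\in\cY^n$ is compatible with the strategies of two messages. If $M_n$ is the largest number of messages, then $C_{0f}=\sup_n\frac1n\log M_n$.
\end{defi}

By F1, such a code works from any starting time, so it is uniform in the sense of \cite{sfn}. Now define
\begin{equation}
\beta_n=\min_P\max_{\by\in\cY^n}P\{f\sim\by\},\qquad\beta_0=1,\label{beta}
\end{equation}
where $P$ ranges over distributions on strategies of length $n$.

This is a linear program of size $O((|\cX||\cY|)^n)$ per time step. Indeed, $P$ enters only through the numbers $p(x_{1:t}\|y_{1:t-1})=P\{f[y_{1:t}]=x_{1:t}\}$. These are exactly the nonnegative solutions of
\begin{equation}
\sum_{x_t}p(x_{1:t}\|y_{1:t-1})=p(x_{1:t-1}\|y_{1:t-2}),\label{lp}
\end{equation}
with right side $1$ for $t=1$. Given a solution, one draws $f$ down the tree of output words using the successive ratios.

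By F2, $|\cY|^{-n}\le\beta_n\le1$. By F1, concatenating independent strategies gives $\beta_{n+k}\le\beta_n\beta_k$. Hence we may define
\[
\rho=\lim_n\beta_n^{1/n}=\inf_n\beta_n^{1/n},\qquad C_*=-\log\rho,
\]
and $0\le C_*\le\log|\cY|$.

\subsection{Capacity and the variational principle}

\begin{thm}[Capacity]\label{t:cap}
If $M_n\ge2$ for some $n$, then $C_{0f}=C_*$. Otherwise $C_{0f}=0$.
\end{thm}

\begin{proof}
The uniform distribution on a code gives
\begin{equation}
M_n\le1/\beta_n\le2^{nC_*}.\label{conv}
\end{equation}
For achievability we combine Shannon's two-phase scheme \cite{shannon} with a random list code, as in Elias \cite{elias}. Suppose $M_{n_0}\ge2$. Draw $M=\lfloor1/\beta_n\rfloor$ strategies independently from an optimal $P$ in \eqref{beta}. A fixed $\by$ is compatible with $n$ or more of them with probability at most $\binom Mn\beta_n^n\le1/n!$. For large $n$ we have $n!>|\cY|^n$. Some choice therefore leaves fewer than $n$ compatible messages for every $\by$.

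This list contains the true message, and feedback makes it known to both terminals. The position of the message in the list is sent in $n_0\lceil\log n\rceil$ further uses. The overall rate tends to $C_*$.
\end{proof}

A \emph{causal law} $W$ is a sequence of kernels $W(y_t|x_{1:t},y_{1:t-1})$. Their product is written $W(\by\|\bx)$. The law is \emph{supported} by the channel if $W(\by\|\bx)=0$ for all inadmissible pairs. Its feedback capacity $C_f(W)$ is the supremum of the rates achievable by feedback block codes with vanishing average error probability.

\begin{thm}[Variational principle]\label{t:var}
For every channel, $C_*=\min_WC_f(W)$, the minimum being over supported causal laws. Moreover, there are a supported law $W_*$ and a probability measure $Q$ on $\cY^{\mathbb N}$ such that
\begin{equation}
W_*(y_{1:n}\|x_{1:n})\le2^{nC_*}Q(y_{1:n})\label{dom}
\end{equation}
for all $n$, $x_{1:n}$ and $y_{1:n}$.
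\end{thm}

\begin{proof}
See Appendix~\ref{a:var}.
\end{proof}

\begin{rema}
The laws in Theorem~\ref{t:var} are not required to be stationary. Time invariance of the channel, however, cannot be dropped if capacity is defined by the uniform codes of \cite{sfn}. Let $y_t=x_t\oplus z_t\oplus e_t$ modulo $5$, where $z_t\in\{0,1\}$ is arbitrary and the fixed sequence $e$ contains every finite word. Given a uniform code, consider the input words $f[0^n]$. If two of them were confusable on the pentagon channel, both messages could produce $0^n$ from a suitable starting time. The uniform capacity is therefore the pentagon's capacity without feedback, $\frac12\log5$ \cite{lovasz}. Yet random coding gives $C_f(W)\ge\log\frac52$ for every supported law.
\end{rema}

\section{Bounded Stabilization over Time-Invariant Channels}\label{s:stab}

In this section $X_t$ denotes the state of the plant
\begin{equation}
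X_{t+1}=AX_t+BU_t+V_t.\label{plant}
\end{equation}
A coder-controller feeds $\mu_t(X_{1:t})\in\cX$ to the channel and applies the control $U_t=\eta_t(Y_{1:t})$. We assume the following.
\begin{itemize}
\item[A1:] The pair $(A,B)$ is stabilizable, and $A$ has an eigenvalue of modulus greater than one.
\item[A2:] Every initial state with $\|X_1\|\le D_x$ and every disturbance sequence with $\|V_t\|\le D$ may occur, together with every behavior of the channel. Here $D_x,D>0$.
\end{itemize}
Let $\nu_1,\dots,\nu_\kappa$ be the eigenvalues of $A$ of modulus at least one, with multiplicity. Put $h_{lin}=\sum_i\log|\nu_i|$.

\begin{thm}[Bounded stabilization]\label{t:stab}
Under A1--A2, some coder-controller keeps \eqref{plant} uniformly bounded if and only if $C_{0f}>h_{lin}$. More precisely, if $\|X_t\|\le\phi$ along all trajectories, then
\begin{equation}
C_{0f}\ge h_{lin}+\kappa\log\Big(1+\frac{D}{\phi\|A\|}\Big).\label{strict}
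\end{equation}
\end{thm}

\begin{proof}
By \cite[Thm.~2]{sfn}, the condition $C_{0f}>h_{lin}$ suffices for every causal channel. Our channels are causal in that sense. The noise at each time is a map that selects a transition for every $(s,x)$, and the first noise value also includes the initial state.

To prove \eqref{strict}, we use the disturbance to make the plant more unstable. Put $\epsilon=D/(\phi\|A\|)$ and $\tilde A=(1+\epsilon)A$. For $\|x\|\le D_x$, define a strategy $f^x$ as follows. Given $y_{1:t-1}$, compute
\[
x_1=x,\qquad x_{i+1}=\tilde Ax_i+B\eta_i(y_{1:i}),
\]
and send $\mu_t(x_{1:t})$.

Suppose $f^x\sim y_{1:n}$. Then $x_{1:n+1}$ is a possible closed-loop trajectory of \eqref{plant}. Indeed, if $x_{1:t}$ is possible, then $\|x_t\|\le\phi$. The disturbance $V_t=\epsilon Ax_t$ is then allowed, and it produces $x_{t+1}$.

If $f^x$ and $f^{x'}$ are compatible with the same $y_{1:n}$, their trajectories receive the same controls. Hence $\|\tilde A^n(x-x')\|\le2\phi$. Initial states whose images under $\tilde A^n$ are more than $2\phi$ apart therefore form a zero-error feedback code.

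Take a maximal such set in the ball of radius $D_x$ in the real invariant subspace belonging to $\nu_1,\dots,\nu_\kappa$. Balls of radius $2\phi$ about its images cover the image of that ball. Comparing $\kappa$-dimensional volumes gives
\[
M_n\ge\big((1+\epsilon)^\kappa2^{h_{lin}}\big)^n\big(D_x/(2\phi)\big)^\kappa .
\]
Letting $n\to\infty$ proves \eqref{strict}.
\end{proof}

\section{Finite-State Channels and Capacity Results}\label{s:fsc}

From now on $\cS$ is finite. Let $\cD$ be the family of nonempty sets $\delta(\cS,\bx,\by)$, including $\cS$ itself, and let
\[
d=|\cD|<2^{|\cS|}.
\]
The encoder knows the current member of $\cD$. The decoder generally does not, since it depends on the message.

\subsection{Zero-error feedback capacity of FSCs}

We first decide which case of Theorem~\ref{t:cap} applies. Let $\mathcal W_0$ consist of the pairs in $(\cD\cup\{\emptyset\})^2$ with an empty component. Put $(I,J)$ in $\mathcal W_{k+1}$ if there are inputs $x,x'$ such that
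\[
\big(\delta(I,x,y),\delta(J,x',y)\big)\in\mathcal W_k\quad\text{for all }y\in\cY.
\]

\begin{prop}\label{p:pos}
$C_{0f}>0$ if and only if $(\cS,\cS)\in\mathcal W_{d^2}$.
\end{prop}

\begin{proof}
By induction, $(I,J)\in\mathcal W_k$ exactly when there are strategies $f,f'$ such that no $\by\in\cY^k$ leaves both $\delta(I,f,\by)$ and $\delta(J,f',\by)$ nonempty. The sets $\mathcal W_k$ increase, and they stay constant once two consecutive ones agree. Only $d^2$ pairs lie outside $\mathcal W_0$.
\end{proof}

For a distribution $P$ on strategies and $I,J\in\cD$, let
\[
g^n_{IJ}(P)=\max_{\by\in\cY^n}P\{\delta(I,f,\by)=J\}.
\]
Choosing one distribution $P_I$ for each row gives a $d\times d$ matrix. Define
\[
\lambda_n=\min_{(P_I)}\lambda\Big(\big[g^n_{IJ}(P_I)\big]_{I,J\in\cD}\Big).
\]

\begin{thm}[Perron formula]\label{t:perron}
For every FSC and every $n\ge1$,
\begin{equation}
-\frac{\log\lambda_n}{n}\le C_*\le-\frac{\log\lambda_n}{n}+\frac{\log d}{n}.\label{main}
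\end{equation}
\end{thm}

\begin{proof}
See Appendix~\ref{a:perron}.
\end{proof}

\begin{rema}\leavevmode
\begin{itemize}
\item For a DMC, $d=1$, and \eqref{main} with $n=1$ is Shannon's formula.
\item Entrywise maxima are used to bound the joint spectral radius of nonnegative matrices in \cite{bnt}. Bui \cite{bui} obtains $O(1/n)$ bounds and polynomial growth estimates for that quantity. There, a single player chooses the matrices. Here the encoder acts against the channel, and can choose which transitions to avoid.
\end{itemize}
\end{rema}

\subsection{Some properties of FSCs}

\begin{thm}[Finite blocklength]\label{t:len}
For every FSC with $C_{0f}>0$, there is a constant $c$ such that, for all $n\ge1$,
\[
nC_{0f}-(d-1)\log n-c\le\log M_n\le nC_{0f}.
\]
For every $d$, the coefficient $d-1$ is best possible.
\end{thm}

\begin{proof}
See Appendix~\ref{a:len}.
\end{proof}

\begin{thm}[Computation]\label{t:alg}
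Given the transitions of an FSC and a rational $\epsilon\in(0,1]$, one can compute $C_{0f}$ to within $\epsilon$ in time $(2|\cX||\cY|)^{O(|\cS|/\epsilon)}$. For every fixed $\epsilon>0$, computing $C_{0f}$ to within $\epsilon$ is EXPTIME-hard.
\end{thm}

\begin{proof}
See Appendix~\ref{a:alg}.
\end{proof}

\subsection{FSC examples}

\begin{ex}[Additive noise]\label{e:add}
Let $y_t=x_t\oplus z_t$ modulo $q$, where the set $\mathcal Z(n)$ of possible noise words does not depend on the input. For every strategy, $\by\mapsto\by\ominus f[\by]$ is a bijection. Each strategy is thus compatible with exactly $|\mathcal Z(n)|$ words. Averaging over $\by$ bounds $\beta_n$ from below, and uniform inputs attain the bound:
\begin{equation}
\beta_n=q^{-n}|\mathcal Z(n)|.\label{add}
\end{equation}
Theorem~\ref{t:cap} now gives \eqref{old}, with $h_{ch}=\lim\frac1n\log|\mathcal Z(n)|$. This holds even if the noise machine is infinite or not strongly connected.

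For a finite machine, uniform inputs make $q[g^1_{IJ}]$ the adjacency matrix of a multigraph on $\cD$. Its walks from $\cS$ correspond bijectively to noise words and reach every vertex. Its Perron value is therefore $2^{h_{ch}}$, and the lower bound in \eqref{main} is exact at $n=1$.
\end{ex}

The next construction lets part of the input steer the noise.

\begin{defi}[Matrix channel]\label{d:mat}
Let $\mathcal A$ and $\Omega$ be finite sets of \emph{commands} and \emph{labels}, and let $L$ be even. Let $N_{a,\omega}$, for $a\in\mathcal A$ and $\omega\in\Omega$, be nonnegative integer matrices indexed by $\cS$ with row sums at most $L/2$. Assume that for each $(i,a)$, row $i$ of some $N_{a,\omega}$ is nonzero.

On input $(a,\xi)\in\mathcal A\times\mathbb Z_L$ in state $i$, the channel may output $(\omega,\xi\oplus z)$ for any label $\omega$ and any integer $0\le z<\sum_jN_{a,\omega}(i,j)$. These values of $z$ are partitioned in a fixed way so that $N_{a,\omega}(i,j)$ of them lead to state $j$.
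\end{defi}

A matrix channel is unifilar. The inputs $\xi=0$ and $\xi=L/2$ are never confused, so $C_{0f}=-\log\rho$.

\begin{lem}\label{l:mat}
For a matrix channel, the following hold.

(a) For any random rule that chooses $a_t$ as a function of $\omega_{1:t-1}$,
\[
\beta_n\le L^{-n}\max_{\omega_{1:n}}\E\big[\one^\top N_{a_1,\omega_1}\cdots N_{a_n,\omega_n}\one\big].
\]

(b) Let $(\omega_t)$ be a random process and $\Lambda>0$. Let $w_t(i)\ge0$ be uniformly bounded functions of $\omega_{1:t}$, with $w_0\ne0$. If, for all $t,i,a$,
\begin{equation}
\E\Big[\sum_jN_{a,\omega_{t+1}}(i,j)\,w_{t+1}(j)\,\Big|\,\omega_{1:t}\Big]\ge\Lambda w_t(i),\label{sub}
\end{equation}
then $\rho\ge\Lambda/L$.
\end{lem}

\begin{proof}
(a) Choose the $\xi_t$ independently and uniformly. For a fixed output word, the implied noise word is uniform on $\mathbb Z_L^n$. The matrix product counts the allowed pairs of an initial state and a noise word.

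(b) Generate an output word from $(\omega_t)$ and independent uniform second components. Fix a strategy and a state $i_1$ with $w_0(i_1)>0$, and follow the states $i_t$ from there. Put $Z_t=(L/\Lambda)^tw_t(i_{t+1})$ while the transitions are allowed, and $Z_t=0$ afterwards. By \eqref{sub}, $Z_t$ is a submartingale. Every strategy is thus compatible with the random word with probability at least $(\Lambda/L)^nw_0(i_1)/\sup w$. Averaging over strategies shows that this is a lower bound on $\beta_n$.
\end{proof}

\begin{ex}[Four states]\label{e:four}
Take $\cS=\{0,1,2,3\}$, $L=48$, commands $\mathsf B,\mathsf C,\mathsf E$, and labels $\mathsf B,\mathsf C,\mathsf E,\mathsf E'$. Let $e_i$ be the unit row vectors, and put $\mathbf o=e_0+e_1+e_2$. Row $0$ of $N_{a,\omega}$ is
\[
\begin{cases}
8e_0,&a=\omega\in\{\mathsf B,\mathsf C\},\\
8\mathbf o,&a=\mathsf E,\ \omega\in\{\mathsf E,\mathsf E'\},\\
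0,&\text{otherwise}.
\end{cases}
\]
The other rows depend only on the label:
\[
\begin{array}{c|cccc}
&\mathsf B&\mathsf C&\mathsf E&\mathsf E'\\\hline
\text{row }1&2e_1&e_1&\mathbf o&0\\
\text{row }2&e_2&e_2+e_3&0&0\\
\text{row }3&0&e_3&0&\mathbf o
\end{array}
\]
This channel is unifilar and strongly connected.
\end{ex}

\begin{thm}[Transcendence]\label{t:trans}
The channel of Example~\ref{e:four} has
\[
2^{C_{0f}}=12+\frac{48}{8+\Theta},\qquad
\Theta=\frac85+\frac8{49}\sum_{s\ge0}7^{-s}8^{-2^s}.
\]
The number $2^{C_{0f}}=16.989\ldots$ is transcendental.
\end{thm}

\begin{proof}
See Appendix~\ref{a:trans}.
\end{proof}

Thus $C_{0f}$ cannot always be written as $\log q-\log\lambda(G)$ with an integer $q$ and a rational matrix $G$, whatever their size.

\subsection{Stabilization over FSCs}

For additive noise, Theorem~\ref{t:stab} and Example~\ref{e:add} give an exact form of the Small-Entropy Theorem of \cite{sfn}.

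\begin{cor}
Under A1--A2, bounded stabilization over the channel of Example~\ref{e:add} is possible if and only if $C_{0f}>0$ and $h_{lin}+h_{ch}<\log q$.
\end{cor}

The positivity condition is not stated in \cite[Cor.~2]{sfn}, but it is needed. The binary channel without two consecutive errors has $h_{ch}<1$ and $C_{0f}=0$ \cite[Prop.~3]{sfn}.

For a general FSC and a rational plant, Theorem~\ref{t:alg} settles stabilizability in finite time whenever $C_{0f}\ne h_{lin}$. This proviso cannot be removed.

\begin{thm}[Undecidability]\label{t:und}
No algorithm decides whether a given FSC has $C_{0f}>2$. This remains true for unifilar, strongly connected channels that satisfy $C_{0f}\ge2$ and have an input that resets the state.
\end{thm}

\begin{proof}
See Appendix~\ref{a:und}.
\end{proof}

\begin{cor}
It is undecidable whether the plant $X_{t+1}=4X_t+U_t+V_t$, with $|X_1|\le1$ and $|V_t|\le1$, can be kept uniformly bounded over a given FSC.
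\end{cor}

\begin{proof}
Combine Theorems~\ref{t:stab} and~\ref{t:und}.
\end{proof}

\begin{rema}
For a matrix channel with one command, the count in Example~\ref{e:add}, applied to each label word, shows that $L\rho$ is the joint spectral radius of the matrices. Blondel and Tsitsiklis proved that non-strict upper bounds on a joint spectral radius are undecidable \cite{bt}. Such bounds correspond to non-strict lower bounds on $C_{0f}$. Stabilization requires the strict inequality, and our proof uses the encoder's choice of commands to treat it.
\end{rema}

\section{Conclusion}\label{s:con}

We characterized the zero-error feedback capacity of time-invariant channels without state information, proved a variational principle for it, and settled the boundary case of bounded stabilization. For FSCs the capacity can be computed to any accuracy, although it cannot always be compared exactly with a threshold.

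We do not know whether the exponential dependence on $1/\epsilon$ in Theorem~\ref{t:alg} can be removed for a fixed channel. We also do not know whether fewer than four states can give a transcendental value of $2^{C_{0f}}$.

\appendices

\section{Proof of Theorem~\ref{t:var} (variational principle)}\label{a:var}

Let $W$ be supported. Draw the strategies of $M$ messages independently from an optimal $P$ in \eqref{beta}. The transmitted strategy is compatible with the output, and the others are independent of the output. Decoding to the unique compatible message thus fails with probability at most $M\beta_n$. Hence $C_f(W)\ge C_*$.

Conversely, suppose \eqref{dom} holds. A code with strategies $f^1,\dots,f^M$ and decoder $\hat m$ is correct with probability
\[
\frac1M\sum_{\by}W_*\big(\by\,\|\,f^{\hat m(\by)}[\by]\big)\le\frac{2^{nC_*}}M.
\]
Hence $C_f(W_*)\le C_*$. It remains to construct $W_*$ and $Q$. The first step adapts Furstenberg's covering argument for shift-invariant sets \cite{furst}.

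\subsubsection{Stopping does not help}
Fix $N$. A \emph{stopped strategy} is a strategy $f$ of length $N$ together with a map $\tau:\cY^N\to\{1,\dots,N\}$ such that the event $\tau=t$ depends only on $y_{1:t}$. We claim that every random stopped strategy satisfies
\begin{equation}
\max_{\by\in\cY^N}\E\big[\rho^{-\tau}1\{f\sim y_{1:\tau}\}\big]\ge1.\label{stop}
\end{equation}

Suppose not. By continuity, there is $0<r<\rho$ with $\E[r^{-\tau}1\{f\sim y_{1:\tau}\}]\le1$ for all $\by$. We show by induction that $\beta_n\le r^{n-N}$. This is clear for $n\le N$. For $n>N$, follow $f$ until time $\tau$, and then use an independent optimal random strategy of length $n-\tau$. By F1,
\[
\beta_n\le\max_{\by}\E\big[1\{f\sim y_{1:\tau}\}\,\beta_{n-\tau}\big]\le r^{n-N}.
\]
This gives $\rho\le r$, a contradiction.

By \eqref{stop} and the minimax theorem for finite games, there is a distribution $Q$ on $\cY^N$ such that
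\begin{equation}
\E_Q\big[\rho^{-\tau}1\{f\sim y_{1:\tau}\}\big]\ge1\label{stop2}
\end{equation}
for every stopped strategy.

\subsubsection{Construction of the law}
Put $H(\bx,\by)=0$ for inadmissible pairs. For admissible pairs of length $N$, put $H(\bx,\by)=\rho^{-N}Q(\by)$. For admissible pairs of length $t<N$, put
\[
H(\bx,\by)=\min\Big\{\rho^{-t}Q(\by),\ \min_x\sum_yH(\bx x,\by y)\Big\},
\]
where $Q(\by)$ is a marginal probability.

At the empty pair, the first term is $1$. The second is the left side of \eqref{stop2} for the stopped strategy that follows the minimizing choices. Thus $H(\varnothing,\varnothing)=1$. Define
\[
W(y|\bx x,\by)=\frac{H(\bx x,\by y)}{\sum_{y'}H(\bx x,\by y')},
\]
with an arbitrary distribution when the denominator vanishes. The denominator is at least $H(\bx,\by)$. By induction on the length $t\le N$,
\[
W(\by\|\bx)\le H(\bx,\by)\le\rho^{-t}Q(\by).
\]
So $W$ is supported and satisfies \eqref{dom} up to time $N$.

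Finally, let $N\to\infty$ along a subsequence on which all kernels and all marginals of $Q$ converge. Both properties pass to the limit.\hfill$\square$

\section{Proof of Theorem~\ref{t:perron} (Perron formula)}\label{a:perron}

For $I\in\cD$, put
\[
a^n_I(P)=\max_{\by\in\cY^n}P\{\delta(I,f,\by)\ne\emptyset\},\quad b_n(I)=\min_Pa_I^n(P).
\]
Then $b_0(I)=1$ and $b_n(I)\le b_n(\cS)=\beta_n$. Using $P$ for $n$ steps, and then an independent optimal strategy for the set reached, gives
\begin{equation}
b_{n+k}(I)\le\sum_Jg^n_{IJ}(P)\,b_k(J).\label{rec}
\end{equation}
Thus $\beta_{kn}\le(G^k\one)_{\cS}$ for every matrix $G=[g^n_{IJ}(P_I)]$. Taking $k$th roots gives $\rho^n\le\lambda_n$, which is the left inequality in \eqref{main}.

The other inequality rests on the following lemma. Its weights are modeled on the norm construction of Rota and Strang \cite{rota}.

\begin{lem}\label{l:key}
There are ranks $\ell(I)\in\{1,\dots,d\}$, weights $w_I>0$, and distributions $P_I$ on infinite strategies such that, for all $n\ge0$,
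\begin{align}
g^n_{IJ}(P_I)&=0&&\text{if }\ell(J)>\ell(I),\label{k1}\\
g^n_{IJ}(P_I)&\le\rho^nw_I/w_J&&\text{if }\ell(J)=\ell(I).\label{k2}
\end{align}
\end{lem}

\begin{proof}
Infinite strategies form a countable product of finite sets. The distributions on them are weakly compact, and the functions $a^n_I$ and $g^n_{IJ}$ are continuous. For $r>\rho$, let
\[
w^r_I=\inf_P\,\sup_{n\ge0}r^{-n}a^n_I(P).
\]
The term $n=0$ gives $w^r_I\ge1$. To see that $w_I^r$ is finite, choose $m$ with $\beta_m\le r^m$ and concatenate independent optimal strategies of length $m$. This gives $a^n_I\le\beta_m^{\lfloor n/m\rfloor}$. By lower semicontinuity, some $P^r_I$ attains the infimum.

Fix $\by\in\cY^n$ with $p=P^r_I\{\delta(I,f,\by)=J\}>0$. Conditionally on this event, let $P'$ be the law of the continuation $\by'\mapsto f(\by\by')$. For every $k$,
\[
p\,a^k_J(P')\le a^{n+k}_I(P^r_I)\le r^{n+k}w^r_I.
\]
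Divide by $r^k$ and take the supremum over $k$. This gives $p\,w^r_J\le r^nw^r_I$, and hence
\begin{equation}
g^n_{IJ}(P^r_I)\le r^nw^r_I/w^r_J.\label{kr}
\end{equation}

Let $r\downarrow\rho$ along a sequence on which each $P^r_I$ converges to some $P_I$ and each ratio $w^r_I/w^r_J$ converges in $[0,\infty]$. Write $I\preceq J$ if this limit is finite. This is a total preorder. Number its equivalence classes in increasing order to define $\ell$. In each class choose a member $I_0$ and put $w_I=\lim w^r_I/w^r_{I_0}$. Passing to the limit in \eqref{kr} gives \eqref{k1} and \eqref{k2}.
\end{proof}

Let $G=[g^n_{IJ}(P_I)]$ with these distributions. By \eqref{k1}, $G$ is block triangular. By \eqref{k2}, each diagonal block $G'$ satisfies $G'w\le d\rho^nw$ for a positive vector $w$. Therefore $\lambda_n\le\lambda(G)\le d\rho^n$.\hfill$\square$

\section{Proof of Theorem~\ref{t:len} (finite blocklength)}\label{a:len}

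The upper bound is \eqref{conv}.

\subsubsection{A bound on $\beta_n$}
We show by induction on $l$ that
\begin{equation}
b_n(I)=O\big((n+1)^{l-1}\rho^n\big)\quad\text{if }\ell(I)=l.\label{poly}
\end{equation}
Fix an output word and follow $P_I$ from Lemma~\ref{l:key}. Almost surely, the current set never has rank above $l$. At time $t$ it is nonempty of rank $l$ with probability at most $c_0\rho^t$, where $c_0=d\max_{J,K}w_J/w_K$.

At the first time $t$ when the current set $J$ is nonempty of lower rank, switch to an independent optimal strategy for $b_{n-t}(J)$. A switch at time $t$ requires rank $l$ at time $t-1$. Hence
\[
b_n(I)\le c_0\rho^n+\sum_{t=1}^nc_0\rho^{t-1}\max_{\ell(J)<l}b_{n-t}(J),
\]
where the sum is absent for $l=1$. This proves \eqref{poly}. In particular, $\beta_n=O(n^{d-1}\rho^n)$.

\subsubsection{Lists of bounded size}
We count the messages in each state, as Berlekamp does \cite{berlekamp}, and round as in \cite{shannon,zhao}. For $v\in\mathbb R_+^{\cD}$, let
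\[
\Phi_k(v)=\min_{(P_I)}\max_{\by\in\cY^k}\sum_Iv_IP_I\{\delta(I,f,\by)\ne\emptyset\}.
\]
This function is monotone in $v$. Mixing distributions shows that $\Phi_k(v+v')\le\Phi_k(v)+\beta_k\sum_Iv'_I$ for $v'\ge0$.

Take a minimizer for $\Phi_k(v)$, and put
\[
v_{I,x}=v_IP_I\{f(\varnothing)=x\},\qquad v^y_J=\sum_{(I,x):\,\delta(I,x,y)=J}v_{I,x}.
\]
For each $J$, mix the conditional laws of the continuations after $y$ with the weights in the last sum. This shows that $\Phi_{k-1}(v^y)\le\Phi_k(v)$ for every $y$.

Now suppose that $k$ uses remain and that $v_I$ messages have current set $I$. Assign inputs to these messages so that at most $\lceil v_{I,x}\rceil$ of them send $x$. After the output $y$, discard the messages whose set is empty. The new count vector $v^{\rm new}$ exceeds $v^y$ by at most $d|\cX|$ in total. Therefore
\[
\Phi_{k-1}(v^{\rm new})\le\Phi_k(v)+d|\cX|\beta_{k-1}.
\]

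Start with $\lfloor1/\beta_n\rfloor$ messages, all with the set $\cS$, so that $\Phi_n\le1$. After $n$ uses the number of remaining messages, which is $\Phi_0$, is at most $1+d|\cX|\sum_{k\ge0}\beta_k$. The sum is finite because $\rho<1$.

The true message is never discarded. It can thus be identified in $n_1$ further uses, with $n_1$ independent of $n$. So $M_{n+n_1}\ge\lfloor1/\beta_n\rfloor$, and the lower bound follows from \eqref{poly}.

\subsubsection{Sharpness}
Consider the binary channel that makes at most $d-1$ errors in total. Its state is the number of errors still allowed. The family $\cD$ consists of the $d$ sets $\{0,\dots,j\}$ with $j<d$. A repetition code distinguishes two messages. By \eqref{add}, $\beta_n=2^{-n}\sum_{j<d}\binom nj$. Hence $C_{0f}=1$, and \eqref{conv} gives $\log M_n\le n-(d-1)\log n+O(1)$.\hfill$\square$

\section{Proof of Theorem~\ref{t:alg} (computation)}\label{a:alg}

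\subsubsection{Algorithm}
Proposition~\ref{p:pos} decides positivity within the stated time. It remains to approximate $C_*$. Fix $n$, put $\psi^0=\one$, and let
\[
\psi^{k+1}_I=\min_P\sum_Jg^n_{IJ}(P)\,\psi^k_J.
\]
Let $G$ be the matrix given by Lemma~\ref{l:key}. By \eqref{rec} and induction,
\[
\rho^{kn}\le\beta_{kn}\le\psi^k_{\cS}\le(G^k\one)_{\cS}.
\]

All entries of $G$ are at most one. A cycle of nonzero weight stays in one rank, so by \eqref{k2} a cycle of length $j$ has weight at most $\rho^{nj}$. A walk of length $k\ge d$ decomposes into cycles and a path of length at most $d-1$. Hence $(G^k\one)_{\cS}\le d^k\rho^{n(k-d+1)}$, and
\[
0\le C_*+\frac{\log\psi^k_{\cS}}{kn}\le\frac{\log d}n+\frac{d\log|\cY|}k.
\]
With $n=\lceil3|\cS|/\epsilon\rceil$ and $k=\lceil3d|\cY|/\epsilon\rceil$, the right side is at most $2\epsilon/3$. This leaves $\epsilon/3$ for evaluating the logarithm.

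Each of the $kd$ minimizations is a linear program. Its variables are those of \eqref{lp}, together with numbers $g_J\le1$ subject to $g_J\ge P\{\delta(I,f,\by)=J\}$ for all $\by$. Its feasible polytope does not depend on $\psi$. Choosing optimal vertices therefore makes the bit lengths grow only linearly in the number of iterations. The total time is polynomial in $k$, $d$ and $(2|\cX||\cY|)^n$, as required.

\subsubsection{Hardness}
A reachability game of imperfect information has finitely many locations, an initial location, a target set, and a map from locations to a set $\mathcal O$ of observations. In each round the player chooses an action, knowing only the observations so far. An opponent then chooses from a given nonempty set of successors. It is EXPTIME-hard to decide whether the player can force a visit to the target \cite{reif,cdhr}.

Fix an integer $c>2\epsilon$. Build a channel whose states are the locations. An input consists of an action or a reset command, together with a symbol $\xi$ from a new alphabet of size $2^c|\mathcal O|$.
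\begin{itemize}
\item A reset moves to the initial location and outputs its observation.
\item Otherwise, a non-target state moves as in the game and outputs the new observation.
\item Otherwise, a target state stays fixed and outputs $\xi$.
\end{itemize}

If the player can win, then by K\"onig's lemma the player can win in a bounded number of rounds. After a reset and that many uses, the channel transmits $\xi$ noiselessly. So $C_{0f}\ge\log|\mathcal O|+c$.

If the player cannot win, start the channel at the initial location. Between resets, any encoder strategy acts as a strategy of the player, so the opponent can avoid the target. Every strategy is thus compatible with a word in $\mathcal O^n$. Hence $M_n\le|\mathcal O|^n$ and $C_{0f}\le\log|\mathcal O|$. An $\epsilon$-approximation separates the two cases.\hfill$\square$

\section{Proof of Theorem~\ref{t:trans} (transcendence)}\label{a:trans}

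A \emph{frame} is a label word $u\mathsf E$ or $u\mathsf E'$ with $u\in\{\mathsf B,\mathsf C\}^*$. Let $s(u)$ be the number of letters $\mathsf B$ in $u$, and let $t(u)$ be the length of its final run of letters $\mathsf C$. Reading $u$ takes the row vector $e_1+e_2$ to $2^{s(u)}e_1+e_2+t(u)e_3$. Then $\mathsf E$ gives $2^{s(u)}\mathbf o$, and $\mathsf E'$ gives $t(u)\mathbf o$. Put
\[
m(u)=\max\{2^{s(u)},t(u)\}\le2^{|u|}.
\]

We have $\sum_u8^{-|u|}2^{s(u)}=8/5$. The words with given $(s,t)$ are those of the form $(\mathsf C^*\mathsf B)^s\mathsf C^t$, and the sum of $8^{-|u|}$ over them is $7^{-s}8^{-t}$. Also,
\[
\sum_{t>2^s}(t-2^s)8^{-t}=\tfrac8{49}\,8^{-2^s}.
\]
Therefore $\sum_u8^{-|u|}m(u)=\Theta$. Define $\Lambda\in(2,4)$ by
\begin{equation}
\frac{\Lambda}{1-\Lambda/4}=8+\Theta.\label{Lam}
\end{equation}
The formula in the theorem is equivalent to $\rho=\Lambda/48$.

\subsubsection{Achievability}
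By \eqref{Lam}, the nonnegative numbers
\[
p(u)=8^{-|u|-1}\big(\Lambda^{|u|+1}-m(u)\big)
\]
sum to one. At the start of each frame, draw a fresh word $u'$ from $p$. Send the commands $u'\mathsf E\mathsf E\cdots$ until the frame ends.

A frame $u\mathsf E$ or $u\mathsf E'$ takes $e_0$ to $8^{|u|+1}\mathbf o$ if $u'=u$, and to zero otherwise. It therefore multiplies $\mathbf o$ by a factor whose mean is at most
\[
8^{|u|+1}p(u)+m(u)=\Lambda^{|u|+1}.
\]
For a fixed label word, these factors are independent. An unfinished frame $u$ takes $\mathbf o$ to a vector whose sum has mean at most
\[
8^{|u|}\sum_vp(uv)+2^{|u|}+1+|u|=O(\Lambda^{|u|}).
\]
Finally, $\one^\top=\mathbf o+e_3$. The term $e_3$ contributes at most $e_3$ during the first frame and at most $\mathbf o$ at its end. Lemma~\ref{l:mat}(a) gives $\beta_n=O((\Lambda/48)^n)$.

\subsubsection{Converse}
Generate labels as follows. Let $u$ be the current unfinished frame. Append $\mathsf B$ or $\mathsf C$, each with probability $\Lambda/8$. With the remaining probability $1-\Lambda/4=\Lambda/(8+\Theta)$, end the frame with the label $\varepsilon(u)$. Here $\varepsilon(u)=\mathsf E$ if $2^{s(u)}\ge t(u)$, and $\varepsilon(u)=\mathsf E'$ otherwise.

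For $i\ge1$, reading a frame $v\varepsilon$ takes $e_i$ to $n_i(v,\varepsilon)\mathbf o$, for a number $n_i(v,\varepsilon)\le2^{|v|}$. When the unfinished frame is $u$, use the weights
\[
w(0)=8,\qquad w(i)=\sum_v8^{-|v|}n_i\big(v,\varepsilon(uv)\big)\le2.
\]
At the start of a frame, $w(0)+w(1)+w(2)=8+\Theta$.

We check \eqref{sub}. For $i=0$ and command $\mathsf B$ or $\mathsf C$, its left side is $\frac\Lambda8\cdot8\cdot8=8\Lambda$. For command $\mathsf E$ it is $\frac{\Lambda}{8+\Theta}\cdot8(8+\Theta)=8\Lambda$. For $i\ge1$, ending the frame contributes $\Lambda$ times the term $v=\varnothing$ of $w(i)$. Continuing it contributes $\Lambda$ times the remaining terms. So \eqref{sub} holds with equality, and $\rho\ge\Lambda/48$.

\subsubsection{Transcendence}
We use the following case of Mahler's theorem \cite[Ch.~1]{nishioka}. Let $F\in\mathbb Q[[z]]$ converge in the unit disk and be transcendental over $\mathbb C(z)$. Suppose $F(z^2)=aF(z)+b(z)$ with $a\in\mathbb Q\setminus\{0\}$ and $b\in\mathbb Q[z]$. Then $F(\alpha)$ is transcendental for every algebraic $\alpha$ with $0<|\alpha|<1$.

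The series $F(z)=\sum_s7^{-s}z^{2^s}$ satisfies $F(z^2)=7F(z)-7z$. By Hadamard's gap theorem the unit circle is its natural boundary, so it is not algebraic. Hence $F(1/8)$ is transcendental, and so are $\Theta$ and $2^{C_{0f}}$.\hfill$\square$

\section{Proof of Theorem~\ref{t:und} (undecidability)}\label{a:und}

A probabilistic automaton consists of rational stochastic matrices $T_\sigma$, $\sigma\in\Sigma$, on a finite set $\mathcal J$, a rational initial distribution $\pi$, and a vector $\chi\in\{0,1\}^{\mathcal J}$. It \emph{accepts} a word $u_{1:m}$ if $\pi T_{u_1}\cdots T_{u_m}\chi>\frac12$. It is undecidable whether some word is accepted. This theorem goes back to Nasu and Honda \cite{nasu}, and complete proofs are in \cite{rote}.

Add a restart letter $\#$ with $T_\#=\one\pi$; a similar device is used in \cite{bt}. This does not change the answer. Let $k=|\Sigma|$ after the addition.

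The channel below must display the automaton's distributions through the conditional probabilities of its labels, and the encoder gains rate from any inconsistency. Storing a computation in conditional probabilities is an idea also found in work on stochastic games \cite{brazdil}.

\subsubsection{The channel}
Let $\Omega=\Sigma\times\mathcal J$. For labels $\omega=(\sigma,j)$ and $\omega'=(\sigma',j')$, define
\begin{align*}
\theta_0(\omega,\omega')&=\tfrac12-\chi(j),\\
\theta_{b,i}(\omega,\omega')&=k\,1\{\sigma=b,\ j'=i\}-T_b(j,i),
\end{align*}
for $b\in\Sigma$ and $i\in\mathcal J$. Multiply $\theta_0$ and all $\pm\theta_{b,i}$ by a common positive integer that makes them integer valued. Call the resulting functions \emph{tests}. Let $c$ be an integer larger than all their absolute values, and let $L=4c$.

The commands are the tests and a blank $\circ$. The states are an idle state $*$ and the pairs $(\theta,\omega)$ of a test and a label. The nonzero matrix entries are
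\begin{align*}
N_{\circ,\omega}(*,*)&=c,\\
N_{\theta,\omega}\big(*,(\theta,\omega)\big)&=c,\\
N_{a,\omega'}\big((\theta,\omega),*\big)&=c+\theta(\omega,\omega')\quad\text{for every }a.
\end{align*}
This matrix channel is unifilar and strongly connected. The blank takes every state to $*$. Sending only blanks in Lemma~\ref{l:mat}(a) gives $\rho\le\frac14$, so $C_{0f}\ge2$. We show that $C_{0f}>2$ exactly when some word is accepted.

\subsubsection{No word is accepted}
Let $\sigma_1,\sigma_2,\dots$ be independent and uniform. Given these letters, draw the $j_t$ independently with laws $v_t=\pi T_{\sigma_1}\cdots T_{\sigma_{t-1}}$. Put $\omega_t=(\sigma_t,j_t)$.

Conditionally on $\omega_{1:t-1}$, both terms of $\theta_{b,i}(\omega_t,\omega_{t+1})$ have mean $(v_tT_b)(i)$. The conditional mean of $\theta_0$ is $\frac12-v_t\chi\ge0$. Thus every test satisfies
\begin{equation}
\E[\theta(\omega_t,\omega_{t+1})\mid\omega_{1:t-1}]\ge0.\label{fair}
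\end{equation}

Put $w_t(*)=1$ and
\[
w_t\big((\theta,\omega)\big)=1+\tfrac1c\,\E[\theta(\omega,\omega_{t+1})\mid\omega_{1:t}]\in(0,2).
\]
With $\Lambda=c$, condition \eqref{sub} is an equality at the states $(\theta,\omega)$, and at $*$ with the blank command. At $*$ with a test command, it is \eqref{fair} at time $t+1$. Lemma~\ref{l:mat}(b) gives $\rho\ge\frac14$, so $C_{0f}=2$.

\subsubsection{Some word is accepted}
Choose an accepted word $u_{1:m}$ with $u_1=\#$. Put $h_{m+1}=\chi-\frac12\one$ and $h_t=T_{u_t}h_{t+1}$. Because of the restart, $h_1=\gamma\one$ for some $\gamma>0$.

For arbitrary labels $\omega_t=(\sigma_t,j_t)$, $t\le m+2$, put
\[
r_t=k^{t-1}1\{\sigma_{1:t-1}=u_{1:t-1}\}.
\]
For $t\le m$,
\begin{multline*}
r_t\sum_ih_{t+1}(i)\,\theta_{u_t,i}(\omega_t,\omega_{t+1})\\
=r_{t+1}h_{t+1}(j_{t+1})-r_th_t(j_t).
\end{multline*}
Also,
\[
r_{m+1}\theta_0(\omega_{m+1},\omega_{m+2})=-r_{m+1}h_{m+1}(j_{m+1}).
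\]
The right sides of these $m+1$ identities sum to $-\gamma$. Both signs of $\theta_{b,i}$ are available as tests, and $\theta_0$ has a nonnegative coefficient. After rescaling, we obtain $\gamma'>0$ and coefficients $\alpha_{t,\theta}\in[0,1]$, depending only on $\omega_{1:t-1}$, such that
\begin{equation}
\sum_{t=1}^{m+1}\sum_\theta\alpha_{t,\theta}\,\theta(\omega_t,\omega_{t+1})=-\gamma'\label{gain}
\end{equation}
for every label word.

Send one blank to reach $*$, and then use independent blocks of $m+2$ commands. In each block choose $(t,\theta)$ uniformly from the $R$ index pairs in \eqref{gain}. At position $t$ send $\theta$ with probability $\alpha_{t,\theta}$, computed from the earlier labels of the block. In all other cases send the blank.

Each block starts and ends at $*$. By \eqref{gain}, for every label word, the $(*,*)$ entry of its matrix product has mean
\[
c^{m+2}\Big(1-\frac{\gamma'}{cR}\Big)<c^{m+2}.
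\]
Lemma~\ref{l:mat}(a) gives $\rho<c/L=\frac14$, so $C_{0f}>2$. The channel is computable from the automaton, which completes the reduction.\hfill$\square$

\end{document}
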